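\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\row}{rowspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tropical Discriminants from Farkas' Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dickenstein, Feichtner and Sturmfels proved that the tropical
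$A$-discriminant is the sum of the co-Bergman fan and the row space
of~$A$. We derive this theorem from the definition of tropicalization,
using one determinant and Farkas' lemma. No result of tropical
geometry is assumed. Their formula for the extreme monomials of the
$A$-discriminant is then obtained from Hensel's lemma, and its
extension to defective configurations is proved in a corrected form.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\ldots,a_n$ be vectors that generate the lattice $\Z^d$, and
let $A$ be the matrix with these columns. We assume that
$\one=(1,\ldots,1)$ lies in the row space of $A$, and that $A$ is not a
pyramid, which means that $\ker(A)$ lies in no coordinate hyperplane.
The monomials $t^{a_1},\ldots,t^{a_n}$ parametrize a toric variety
$X_A\subset\C\mathbb{P}^{n-1}$. The hyperplanes tangent to $X_A$ at
regular points, together with their limits, form the {\em dual variety}
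$X_A^*$. When $X_A^*$ is a hypersurface, $A$ is {\em non-defective}, and
the irreducible equation of $X_A^*$ is the {\em $A$-discriminant}
$\Delta_A$ of Gel'fand, Kapranov and Zelevinsky~\cite{GKZ}.

For $w\in\R^n$, the initial form $\ini_w(f)$ of a polynomial collects its
terms of lowest $w$-weight, and the initial forms of the elements of an
ideal $I$ generate $\ini_w(I)$. The {\em tropicalization} of a projective
variety $Y$ with ideal $I_Y$, or of the cone over it, is
\[
\tau(Y)\;=\;\{\,w\in\R^n : \ini_w(I_Y)\text{ contains no monomial}\,\}.
\]

The zero sets of the vectors in $\ker(A)$ are called {\em flats}. Let
$\CC(A)$ be the set of maximal chains of non-empty proper flats. We
record a chain by its incidence vectors
$\sigma=\{\sigma_1,\ldots,\sigma_{n-d-1}\}\subset\{0,1\}^n$. The
{\em co-Bergman fan} is the set
\[
\BB^*(A)\;=\;\bigcup_{\sigma\in\CC(A)}
\bigl(\R_{\geq0}\,\sigma+\R\one\bigr).
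\]
It equals $\tau(\ker(A))$, a fact from \cite{AK,FS} which we recover in
Remark~\ref{rem:AK}. The purpose of this paper is to give elementary
proofs of the two main results of Dickenstein, Feichtner and Sturmfels
\cite[Theorems 1.1 and 1.2]{DFS}.

\begin{theorem}\label{thm:main}
For every $A$ as above, defective or not,
\[
\tau(X_A^*)\;=\;\BB^*(A)+\row(A).
\]
\end{theorem}

The shortest proof known to us combines three results: Kapranov's Horn
uniformization~\cite{K}, the description of $\tau(\ker(A))$ by chains of
flats, and the theorem that tropicalization commutes with monomial maps
(\cite[Proposition~3.1]{Tev}, \cite[Corollary~3.2.13]{MS}). The last of
these rests on the fundamental theorem of tropical geometry, which lifts
a point of $\tau(Y)$ to a point of $Y$ over a valued field; see
\cite{EKL}, \cite[\S4]{Dr} or \cite[Theorem~3.2.3]{MS}. That lifting
theorem carries the difficulty. It is also used in the original proof,
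together with the Bieri--Groves theorem~\cite{BG}, and in the proof by
Dickenstein and Tabera \cite[\S2]{DT}.

We keep only the Horn uniformization, which is a short computation. A
weight $w\in\tau(X_A^*)$ defines a proper ideal in a ring of rational
functions on $\ker(A)$. A Sylvester determinant lets us enlarge the
ring, keeping the ideal proper, until the $n$ coordinates are totally
ordered by divisibility. This order gives a chain of flats, and Farkas'
lemma places $w$ in the sum of its cone and the row space.

The enlargement step is the classical lemma behind Chevalley's extension
theorem, and the idea of applying that theorem to such questions goes
back to Bergman~\cite{Be} and Bieri and Strebel~\cite{BS}. Our
contribution is the observation that finitely many steps and one
separating hyperplane suffice. No valuation has to be constructed, and
no point has to be lifted.

\begin{theorem}\label{thm:monomial}
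Let $A$ be non-defective and let $w\in\R^n$ be generic. Then the variable
$x_i$ occurs in the monomial $\ini_w(\Delta_A)$ with exponent
\begin{equation}\label{eq:formula}
\sum_{\sigma\in\CC_{i,w}}
\bigl|\det(A^t,\sigma_1,\ldots,\sigma_{n-d-1},e_i)\bigr| .
\end{equation}
Here $\CC_{i,w}$ consists of the chains $\sigma\in\CC(A)$ for which the
ray $w+\R_{>0}\,e_i$ meets $\R_{>0}\,\sigma+\row(A)$.
\end{theorem}

{\em Generic} means outside a finite union of hyperplanes. The condition
on $\sigma$ is the one in \cite{DFS}: it says that $\row(A)$ meets
$\R_{>0}\{\sigma_1,\ldots,\sigma_{n-d-1},-e_i,-w\}$. The proof in
\cite{DFS} uses the multiplicities on a tropical variety and Tevelev's
compactifications~\cite{Tev}. The general push-forward formula for these
multiplicities was proved by Sturmfels and Tevelev
\cite[Theorem~1.1]{ST} with toric intersection theory. We instead take
the coordinates of $w$ to be linearly independent over $\Q$. Both sides of the
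formula then count the same finite set, without multiplicities, and each
determinant is the number of solutions of a binomial system. This way of
counting roots is due to Bernstein~\cite{Bern} and Huber and
Sturmfels~\cite{HS}. It is developed for systems like ours, with
tropical tools, in \cite{HR} and \cite[\S4]{HHR}.

The plan is as follows. Sections~\ref{sec:farkas} and~\ref{sec:count} deal with
an arbitrary linear space. The first computes the tropicalization of the
union of its torus translates, and the second contains the root count.
In Section~\ref{sec:disc} we specialize to $\ker(A)$ and deduce both
theorems. The proof of Theorem~\ref{thm:main} consists of
Section~\ref{sec:farkas} and Proposition~\ref{prop:horn} alone.
Section~\ref{sec:defective} is a supplement which extends
Theorem~\ref{thm:monomial} to defective configurations. There the
formula of \cite[Theorem~4.6]{DFS} needs a restriction on the ranks of
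the flats.

\section{Tropicalizing the torus translates of a linear space}
\label{sec:farkas}

Let $V\subset\C^n$ be an $r$-dimensional linear subspace that lies in no
coordinate hyperplane, and let $\ell_1,\ldots,\ell_n\in V^*$ be the
coordinate functions on $V$. A {\em flat} of $V$ is the zero set
$F\subseteq[n]=\{1,\ldots,n\}$ of a vector $b\in V$. Equivalently,
\begin{equation}\label{eq:flat}
F\;=\;\{\,j:\ell_j\in W\,\}\qquad
\text{for some linear subspace } W\subseteq V^*.
\end{equation}
Indeed, given $b$ we take $W=b^\perp$, and given $W$ we take a general
$b\in W^\perp$. The {\em rank} of $F$ is the dimension of the span of
$\{\ell_j:j\in F\}$. A maximal chain of flats has the form
$\emptyset=F_0\subset F_1\subset\cdots\subset F_r=[n]$ with $F_k$ of
rank~$k$. We record it by the incidence vectors
$\sigma=\{\sigma_1,\ldots,\sigma_{r-1}\}$ of $F_1,\ldots,F_{r-1}$. The
union of the cones $\R_{\geq0}\,\sigma+\R\one$ is
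\[
\BB(V)\;=\;\bigl\{\,p\in\R^n:\{j:p_j>\theta\}
\text{ is a flat for every }\theta\in\R\,\bigr\}.
\]
Thus $\BB^*(A)=\BB(\ker(A))$.

For $u\in V$ and $t\in(\C^*)^d$ we write
$u\cdot t^A=(u_1t^{a_1},\ldots,u_nt^{a_n})$. Let $Y_V\subset\C^n$ be the
Zariski closure of the set of these points.

\begin{theorem}\label{thm:general}
We have $\tau(Y_V)=\BB(V)+\row(A)$.
\end{theorem}

We use Farkas' lemma in the following form \cite[Chapter~7]{Sch}: if
$w\in\R^n$ lies outside a cone generated by finitely many integer
vectors, then some $m\in\Z^n$ is non-negative on the cone and has
$w\cdot m<0$. The other ingredient is Chevalley's lemma
(cf.\ \cite[Lemma~5.20]{AM}), whose classical proof by resultants we
include.

\begin{lemma}\label{lem:chevalley}
Let $R$ be a subring of a field, $\aaa$ a proper ideal of $R$, and $z$ a
non-zero element of the field. Then $\aaa$ generates a proper ideal in
$R[z]$ or in $R[z^{-1}]$.
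\end{lemma}

\begin{proof}
Otherwise $z$ is a common root of two polynomials
$P=1-\sum_{i=0}^k\alpha_iZ^i$ and $Q=Z^l-\sum_{i=0}^l\beta_iZ^i$, with
$k,l\geq1$ and $\alpha_i,\beta_i\in\aaa$. The coefficients of
\[
P,\;ZP,\;\ldots,\;Z^{l-1}P,\;Q,\;ZQ,\;\ldots,\;Z^{k-1}Q
\]
are the rows of a square matrix which annihilates
$(1,z,\ldots,z^{k+l-1})^t$ and is congruent to the identity
modulo~$\aaa$. Taking its determinant gives $0\in1+\aaa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $w=p+A^tv$ with $p\in\BB(V)$ and $v\in\R^d$. For each value $\theta$
among the coordinates of $p$, choose $b_\theta\in V$ with zero set
$\{j:p_j>\theta\}$. For real $\eps>0$ put
$u=\sum_\theta\eps^\theta b_\theta$ and
$t=(\eps^{v_1},\ldots,\eps^{v_d})$. As $\eps\to0$, the point
$u\cdot t^A$ of $Y_V$ has coordinates $\eps^{w_j}(\gamma_j+o(1))$ with
$\gamma_j\neq0$. If $f$ vanishes on $Y_V$, the lowest power of $\eps$ in
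$f(u\cdot t^A)=0$ gives $\ini_w(f)(\gamma)=0$. No monomial vanishes at $\gamma$,
so $w\in\tau(Y_V)$.

Conversely, let $w\in\tau(Y_V)$. In the field of rational functions on
$V$, write $\ell^m=\ell_1^{m_1}\cdots\ell_n^{m_n}$ and set
\[
\aaa\;=\;\operatorname{span}_\C
\{\,\ell^m\;:\;m\in\Z^n,\ Am=0,\ w\cdot m>0\,\}.
\]
If $1=\sum c_m\ell^m$ were in $\aaa$, then $1-\sum c_mx^m$ would vanish
at all points $u\cdot t^A$ with non-zero coordinates. Clearing
denominators would give an equation of $Y_V$ whose initial form is a
monomial. Hence $\aaa$ is a proper ideal of the ring $\C+\aaa$.

Apply Lemma~\ref{lem:chevalley} to each of the ratios $\ell_i/\ell_j$ in
turn. We obtain a ring $R\supseteq\C+\aaa$ with $1\notin\aaa R$ which
contains $\ell_i/\ell_j$ or $\ell_j/\ell_i$ for all $i,j$. After
relabeling,
\[
\ell_1R\;\subseteq\;\ell_2R\;\subseteq\;\cdots\;\subseteq\;\ell_nR .
\]
Thus $q_k=\ell_k/\ell_{k+1}$ lies in $R$ for all $k<n$. Let $S$ be the
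set of those $k$ for which $q_k$ is not a unit of $R$. For $k\in S$, the
set $\{1,\ldots,k\}=\{j:\ell_j\in\ell_kR\}$ is a flat by
\eqref{eq:flat}, since $\ell_kR$ is a complex vector space. These flats
form a chain, so it suffices to show that
\[
w\;\in\;\R_{\geq0}\{\,e_1+\cdots+e_k:k\in S\,\}+\row(A).
\]
If this fails, Farkas' lemma gives $m\in\Z^n$ with $Am=0$, $w\cdot m<0$,
and $m_1+\cdots+m_k\geq0$ for all $k\in S$. Then $\ell^{-m}\in\aaa$.
Also $m_1+\cdots+m_n=0$, because $\one\in\row(A)$, and therefore
\[
\ell^m\;=\;\prod_{k=1}^{n-1}q_k^{\,m_1+\cdots+m_k}\;\in\;R .
\]
So $1=\ell^{-m}\ell^m$ lies in $\aaa R$, a contradiction.
\end{proof}

\begin{remark}\label{rem:AK}
The only property of the integer matrix $A$ used in this section is that
$\one\in\row(A)$. For the matrix with the single row $\one$ we have
$Y_V=V$, and Theorem~\ref{thm:general} becomes the identity
$\tau(V)=\BB(V)$ of \cite{AK,FS}.
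\end{remark}

\section{Counting solutions along chains of flats}
\label{sec:count}

Let $K$ be the field of series $\sum c_\nu\eps^\nu$ with $c_\nu\in\C$ and
with $\nu$ ranging over a well-ordered subset of $\R$. We write $\ord$ for
the lowest exponent, taken coordinatewise on vectors, and
$\OO=\{z\in K:\ord z\geq0\}$. {\em Reduction} is the map $\OO\to\C$ that
sets $\eps=0$. The field $K$ is algebraically closed \cite{ML} and complete.
Completeness gives Hensel's lemma, by Newton's iteration: for a square
system of Laurent polynomials over $\OO$, each zero of the reduced system
in the complex torus at which the Jacobian is invertible is the reduction of
exactly one zero over~$\OO$.

Let $V$ be as in Section~\ref{sec:farkas}. A {\em preimage in $V$} of a
point $x\in(K^*)^n$ is a line $Ku\subset V\otimes K$ such that
$x=u\cdot t^A$ for some $t\in(K^*)^d$. Every generator $u$ of the line
then has such a $t$, because $\one\in\row(A)$. This $t$ is unique,
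because the $a_j$ generate~$\Z^d$.

Fix $J\subset[n]$ whose complement has $d+r-1$ elements, and fix $w\in\R^n$. We
are interested in the points $x$ with
\begin{equation}\label{eq:system}
x_j=\eps^{w_j}\quad\text{for }j\notin J,
\qquad\qquad \ord x_j>w_j\quad\text{for }j\in J .
\end{equation}
Call a chain of flats $\sigma$ {\em admissible} if
$w+\R_{>0}\{e_j:j\in J\}$ meets $\R_{>0}\,\sigma+\row(A)$. Let $E_J$
be the matrix with columns $e_j$, $j\in J$.

\begin{proposition}\label{prop:count}
Suppose that $w_1,\ldots,w_n$ are linearly independent over $\Q$. The
number of pairs $(x,Ku)$, where $x\in(K^*)^n$ satisfies \eqref{eq:system}
and $Ku$ is a preimage of $x$ in $V$, equals
\[
\sum_\sigma\bigl|\det(A^t,\sigma_1,\ldots,\sigma_{r-1},E_J)\bigr| ,
\]
where $\sigma$ runs over the admissible maximal chains of flats of $V$.
\end{proposition}

\begin{proof}
We first attach coordinates to each maximal chain $\sigma$, following De~Concini and
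Procesi~\cite{DP}. Fix $j_k\in F_k\setminus F_{k-1}$ for $k=1,\ldots,r$.
Then $u_{j_1},\ldots,u_{j_r}$ are linear coordinates on $V$. For
$j\in F_k\setminus F_{k-1}$, the coordinate $u_j$ is a linear combination
of $u_{j_1},\ldots,u_{j_k}$ in which $u_{j_k}$ has a non-zero coefficient.
Normalize $u_{j_r}=1$ and put $s_k=u_{j_k}/u_{j_{k+1}}$. Then
$u_j=s_k\cdots s_{r-1}\,g_j(s)$ for a complex polynomial $g_j$ with
$g_j(0)\neq0$. In terms of $y=(t,s)$, the point $x=u\cdot t^A$ is
\begin{equation}\label{eq:chart}
x_j\;=\;y^{M_j}g_j(s),\qquad j=1,\ldots,n,
\end{equation}
where $M_j$ is the $j$-th row of $M=(A^t,\sigma_1,\ldots,\sigma_{r-1})$.
The rows with $j\notin J$ form a square matrix $M'$, and
$|\det M'|=|\det(M,E_J)|$.

Suppose that a real vector $\eta$ satisfies
\begin{equation}\label{eq:eta}
M'\eta\;=\;(w_j)_{j\notin J}.
\end{equation}
Since the $w_j$ are independent over $\Q$, the integer matrix $M'$ is then
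invertible, and no entry of $\eta$ is zero.

Now take a pair $(x,Ku)$ as in the statement. For each $\theta\in\R$, the forms
$\ell\in V^*$ with $\ord\ell(u)>\theta$ are a linear subspace, so
$\ord u\in\BB(V)$ by \eqref{eq:flat}. Choose a maximal chain $\sigma$ whose
cone contains $\ord u$, and use its coordinates. Then
$\ord u=\sum\lambda_k\sigma_k$ with $\lambda_k=\ord s_k\geq0$, and
$\ord x=M\eta$ for $\eta=\ord y$. So \eqref{eq:eta} holds, and all
$\lambda_k$ are positive. Hence $\sigma$ is determined by the pair, as the
chain of the sets $\{j:\ord u_j>\theta\}$. It is admissible by
\eqref{eq:system}.

Conversely, let $\sigma$ be admissible. Then there is $\eta=(v,\lambda)$
with all $\lambda_k>0$ such that $M\eta-w$ is positive on $J$ and zero
elsewhere, and $\eta$ is unique by \eqref{eq:eta}. If $\ord y=\eta$, then
$g_j(s)$ reduces to $g_j(0)$, so $\ord u=\sum\lambda_k\sigma_k$ and
$\ord x=M\eta$ by \eqref{eq:chart}. The pairs that belong to $\sigma$
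therefore correspond bijectively to the solutions $y$ of order $\eta$ of
\[
y^{M_j}g_j(s)\;=\;\eps^{w_j},\qquad j\notin J .
\]
Substitute $y_k=\eps^{\eta_k}z_k$ and cancel $\eps^{w_j}$. We get a system
over $\OO$, to be solved in units $z_k$, whose reduction is
$z^{M_j}g_j(0)=1$ for $j\notin J$. This binomial system has $|\det M'|$
solutions in the complex torus. At each of them the Jacobian is $M'$, up to
invertible diagonal factors. By Hensel's lemma, exactly $|\det M'|$ pairs
belong to~$\sigma$.
\end{proof}

\section{Application to $A$-discriminants}
\label{sec:disc}

We now take $V=\ker(A)$, and we write $X\subset\C^n$ for the cone over
$X_A^*$. The link with the previous sections is the Horn
uniformization \cite{K}, in the form of \cite[Proposition~4.1]{DFS}.

\begin{proposition}\label{prop:horn}
We have $X=Y_{\ker(A)}$.
\end{proposition}

\begin{proof}
The tangent space of the cone over $X_A$ at
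$(t^{-a_1},\ldots,t^{-a_n})$ is spanned by the rows of the matrix with
columns $t^{-a_j}a_j$. The hyperplane with coefficient vector $x$ contains
it if and only if $\sum_jx_jt^{-a_j}a_j=0$, that is, $x=u\cdot t^A$ with
$Au=0$. These points of tangency form a dense open subset of the regular
locus of $X_A$. The vectors $x$ that define tangent hyperplanes form a vector bundle over that
locus, so the other regular points add nothing to the closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:horn}, this is the case $V=\ker(A)$ of
Theorem~\ref{thm:general}.
\end{proof}

For Theorem~\ref{thm:monomial} we need to know that preimages are unique.
This is the birationality statement in \cite{K}, a case of projective
biduality \cite[\S1.1]{GKZ}. We prove it directly, in any codimension.

\begin{lemma}\label{lem:fiber}
Let $X$ have codimension $c=|J|$, and let $w_1,\ldots,w_n$ be linearly
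independent over $\Q$. Suppose that $x\in X(K)$ has $x_j=\eps^{w_j}$ for all
$j\notin J$. Then $x$ lies in $(K^*)^n$, it has a preimage in $\ker(A)$, and
all of its preimages lie in one $c$-dimensional subspace of $K^n$.
\end{lemma}

\begin{proof}
The $n-c=\dim X$ coordinates $x_j$, $j\notin J$, are algebraically
independent over $\C$, because distinct monomials in them have distinct
orders. So $x$ lies in no proper subvariety of $X$ defined over $\C$. Hence
no coordinate of $x$ vanishes, and $x$ is in the image of the dominant map
$(u,t)\mapsto u\cdot t^A$.

If $x=u\cdot t^A$ with $Au=0$, then $\sum_ju_j=0$, and every
$\C$-derivation $D$ of $K$ satisfies
\[
\sum_{j=1}^n u_j\,\frac{Dx_j}{x_j}\;=\;
D\Bigl(\sum_{j=1}^nu_j\Bigr)+\sum_{l=1}^d(Au)_l\,\frac{Dt_l}{t_l}\;=\;0 .
\]
As the characteristic is zero, we can fix for each $k\notin J$ a derivation
$D_k$ with $D_kx_j=\delta_{jk}$ for all $j\notin J$. These give $n-c$
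independent linear equations for $u$, whose coefficients do not depend on
the preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Both $\ini_w(\Delta_A)$ and the sum \eqref{eq:formula} are locally constant
outside finitely many hyperplanes. We may therefore assume that
$w_1,\ldots,w_n$ are linearly independent over $\Q$. Take $J=\{i\}$. By
Lemma~\ref{lem:fiber}, each point of $X(K)$ that satisfies
\eqref{eq:system} has exactly one preimage. By
Proposition~\ref{prop:count}, the number of these points is
\eqref{eq:formula}.

We count the same points again. Let $e$ be the exponent of $x_i$ in
$\ini_w(\Delta_A)$. In $\Delta_A$, substitute $x_i=\eps^{w_i}Z$ and
$x_j=\eps^{w_j}$ for $j\neq i$. After division by an element of $K^*$, we get
a polynomial in $\OO[Z]$ with reduction $Z^e$. The points in question are
its roots of positive order. Write it as a constant times a product of
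factors $Z-\rho$ with $\ord\rho\geq0$ and $1-Z/\rho$ with $\ord\rho<0$.
Comparing reductions shows that exactly $e$ roots have positive order. They
are distinct, because $\Delta_A$ is irreducible and the $\eps^{w_j}$ are
algebraically independent. Hence $e$ equals \eqref{eq:formula}.
\end{proof}

\begin{example}\label{ex:cubic}
Let $\Delta_A$ be the discriminant of the cubic $x_1+x_2z+x_3z^2+x_4z^3$.
Take $i=2$ and a generic $w$ near $(1,0,0,1)$. The non-empty proper flats are
the four singletons. The chain $\{e_j\}$ is admissible if, by increasing
$w_2$, we can put the three points $(k,w_k)$ with $k\neq j$ on a line that
passes below $(j,w_j)$. This happens only for $j=4$, and
$|\det(A^t,e_4,e_2)|=2$. Indeed $\ini_w(\Delta_A)=x_2^2x_3^2$, and the two
roots counted in the proof are $x_2=\pm2\sqrt{x_1x_3}+\cdots$.
\end{example}

\section{Defective configurations and their initial cycles}
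\label{sec:defective}

In this section $X$ has arbitrary codimension $c$, and $I$ is its ideal.
For $J\subset[n]$ with $|J|=c$, let $P_J=\langle x_j:j\in J\rangle$.

\begin{theorem}\label{thm:defective}
For generic $w$, the multiplicity of $\ini_w(I)$ along $P_J$ is
\[
\sum_\sigma\bigl|\det(A^t,\sigma_1,\ldots,\sigma_{n-d-c},E_J)\bigr| ,
\]
where $\sigma$ runs over the admissible chains
$F_1\subset\cdots\subset F_{n-d-c}$ of flats of $\ker(A)$ in which $F_k$
has rank $k$ for every $k$.
\end{theorem}

In \cite[Theorem~4.6]{DFS} the sum is taken over all admissible chains of
$n-d-c$ non-empty proper flats. For $c=1$ the two statements agree. For $c>1$ the
condition on the ranks is needed.

\begin{example}
Let
\[
A\;=\;\begin{pmatrix}
1&1&1&0&0&0&0\\
0&1&2&0&0&0&0\\
0&0&0&1&1&1&1\\
0&0&0&0&1&2&3
\end{pmatrix}.
\]
The ideal $I$ is generated by $x_2^2-4x_1x_3$ and the discriminant of the
cubic with coefficients $x_4,\ldots,x_7$. So $c=2$ and $n-d-c=1$. For generic
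$w$ near $(1,0,1,1,0,0,1)$ we have
$\ini_w(I)=\langle x_2^2,\,x_5^2x_6^2\rangle$, which has multiplicity $4$
along $\langle x_2,x_5\rangle$. As in Example~\ref{ex:cubic}, the rank one
flat $\{7\}$ is admissible, and it contributes $2\cdot2=4$. The incidence
vector of the rank two flat $\{1,2,3,7\}$ differs from $e_7$ by a row of $A$.
This flat is therefore admissible too, and including it would give $8$.
\end{example}

The next lemma replaces the count of roots in one variable. It is a variant of
\cite[Theorem~2.2]{DFS} in which no tropical multiplicities occur.

\begin{lemma}\label{lem:mult}
If $w_1,\ldots,w_n$ are linearly independent over $\Q$, then the
multiplicity of $\ini_w(I)$ along $P_J$ is the number of points of $X(K)$
that satisfy \eqref{eq:system}. This number is finite.
\end{lemma}

\begin{proof}
Substitute $x_j=\eps^{w_j}$ for $j\notin J$, and let $K_0\subset K$ be the
field generated over $\C$ by these elements. Then $I$ generates an ideal
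$I_0$ of $K_0[x_j:j\in J]$. It is a localization of $I$, and it is maximal
or the unit ideal because $\dim X=n-c$. As the characteristic is zero, its
extension $I_K$ to $K$ is the vanishing ideal of a finite set
$\Omega\subset K^c$. We use the coordinates $z_j=\eps^{-w_j}x_j$, $j\in J$.
Let $N\subset\C[z]$ be the monomial ideal obtained from $\ini_w(I)$ by
setting $x_j=z_j$ for $j\in J$ and $x_j=1$ otherwise. The multiplicity in
question is $\dim\C[z]/N$.

We claim that $N$ is the reduction of $I_K\cap\OO[z]$. Every non-zero
element of $I_0$, scaled by a suitable element of $K^*$, reduces to a single monomial of
$N$, and such monomials generate $N$. A finite-dimensional $K_0$-subspace of
$I_0$ has a basis for which these monomials are distinct: choose one non-zero
element, pass to the hyperplane on which the coefficient of its monomial
vanishes, and repeat. If a $K$-linear combination of the scaled basis lies
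in $\OO[z]$, then its coefficients lie in $\OO$, so it reduces into $N$.
This proves the claim.

Let $\Omega'=\Omega\cap\OO^c$. A point $\rho\in\Omega\setminus\Omega'$ has
a coordinate $\rho_j$ of negative order, and $1-z_j/\rho_j$ vanishes at
$\rho$ and reduces to $1$. Multiplying by these factors shows that $N$ is
also the reduction of the ideal of $\Omega'$ in $\OO[z]$. The quotient of
$\OO[z]$ by that ideal is a torsion-free $\OO$-module. It is finitely
generated, since each $z_j$ satisfies a monic equation on $\Omega'$. As
$\OO$ is a valuation ring, the module is free, and its rank is $|\Omega'|$
by interpolation. Thus $\dim\C[z]/N=|\Omega'|$. Finally, the points of
$\Omega'$ reduce to zeros of $N$, and a monomial ideal of finite colength
has no zero other than the origin. So $\Omega'$ is the set of points of $X(K)$
that satisfy \eqref{eq:system}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defective}]
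A monomial initial ideal does not change when $w$ is slightly perturbed, so we
may again assume that the $w_j$ are linearly independent over $\Q$. Let $x$
be one of the finitely many points in Lemma~\ref{lem:mult}. The map
$(u,t)\mapsto u\cdot t^A$ goes from a variety of dimension $n$ to one of
dimension $n-c$. Its fiber over $x$ is non-empty by Lemma~\ref{lem:fiber},
so it has dimension at least $c$, and on this fiber $u$ determines $t$.
Hence the preimages of $x$ cover a dense open subset of the $c$-dimensional
subspace in Lemma~\ref{lem:fiber}. A general subspace of codimension $c-1$
in $\ker(A)\otimes K$ therefore contains exactly one preimage of $x$.

The complex points of a Grassmannian are Zariski dense over $K$. So a
general complex subspace $V\subset\ker(A)$ of dimension $r=n-d-c+1$ has
this property for all of our points $x$. For general $V$, any set of
coordinates of rank $k$ on $\ker(A)$ has rank $\min(k,r)$ on $V$. Hence $V$
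lies in no coordinate hyperplane, and its proper flats are the flats of
$\ker(A)$ of rank at most $n-d-c$. The theorem now follows from
Proposition~\ref{prop:count} and Lemma~\ref{lem:mult}.
\end{proof}

\end{document}
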